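\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tM}{\widetilde M}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\title{All the Simple Composite Baryons and Leptons\\
of the Supersymmetric Standard Model,\\
and their Cybersusy Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dixon found leptonic and baryonic solutions of the BRS constraint $d_3\omega=0$ in the massless supersymmetric standard model (SSM). He suggested that every such operator obeys his cybersusy algebra when gauge symmetry breaks. We show that the solutions with nonzero baryon or lepton number all fall into cybersusy doublets if and only if the four Yukawa matrices are invertible. We then compute the whole cohomology of the constraint on simple generators, for every spin and dimension, in every sector with $3\mathsf B+\mathsf L\neq0$. It is a free module over the polynomials in the singlet Higgs field, and we give its character explicitly. It contains nucleon dotspinors that no linear symmetry of the superpotential generates, and its highest spin is $45/2$.
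\end{abstract}

\section{Introduction}

\subsection{Review of the Known Solutions}

In \cite{II}, Dixon showed how a polynomial in the scalars and dotted spinors of a Wess--Zumino model extends to a composite chiral superfield, a dotspinor, provided that it obeys a constraint $d_3\omega=0$. In \cite{III} he exhibited solutions in the SSM for the leptons and for two towers of baryons, with spins up to $3/2$. When gauge symmetry breaks, each acquires a variation equal to $m^2$ times another solution. This is the cybersusy algebra.

Later papers built further solutions as products of invariances of the superpotential \cite{V,jumps}, and related those invariances to a determinant \cite{know}. It was also found that the variation of the left electron operator can be removed by a redefinition \cite{talk}. The underlying spectral sequence has since been carried further \cite{E1,E2}. To our knowledge the following questions have remained open:
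\begin{enumerate}
\item Does every solution with the quantum numbers of a baryon or lepton take part in the algebra? Section 5 of \cite{III} proposes this, and expects a proof to need the complete cohomology.
\item What is the whole space of solutions, and which variations cannot be removed?
\item How large can the spin be?
\end{enumerate}
Section \ref{pair} answers the first question. Sections \ref{full} and \ref{calc} answer the second whenever $3\mathsf B+\mathsf L\ne0$, where $\mathsf B$ and $\mathsf L$ are baryon and lepton number. This covers every sector treated in \cite{III}. Section \ref{low} gives examples and answers the third.

The constraint is a Koszul differential. That description is familiar for Landau--Ginzburg models \cite{Mel}, and related supercharge cohomology in four dimensions is studied in \cite{semi}. For the minimal model, without the singlet, the variety of the F-term equations is determined in \cite{He}. Our method adapts the Lie algebra form of the Borel--Weil--Bott theorem \cite{Kos} and the geometric technique for syzygies \cite{Wey}. At lowest order in the matter fields the problem reduces to Schur complexes of a generic matrix, for which see \cite{Wey,RW}.

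\subsection{Matrix Notation for the SSM}

The superpotential of \cite{III}, with $g\ne0$, is
\be
\begin{split}
W={}&g\varepsilon_{ij}H^iK^jJ-g_Jm^2J
+p_{pq}\varepsilon_{ij}L^{pi}H^jP^q+r_{pq}\varepsilon_{ij}L^{pi}K^jR^q\\
&+t_{pq}\varepsilon_{ij}Q^{cpi}K^jT^q_c+b_{pq}\varepsilon_{ij}Q^{cpi}H^jB^q_c .
\end{split}
\ee
Unless we say otherwise, the matrices $p,r,t,b$ are invertible. Let $A=1,\dots,n$ label the three lepton doublets and the nine quark doublets. Thus $n=12$, but our arguments hold for every $n\ge3$. Define three matrices:
\be
\begin{tabular}{|c|c|l|}
\hline
Matrix&Size&Entries\\ \hline
$M$&$2\times2$&$M_{j1}=H^j$, \ $M_{j2}=K^j$\\ \hline
$X$&$n\times2$&$X_{Aj}=\varepsilon_{ij}L^{pi}$ or $\varepsilon_{ij}Q^{cpi}$\\ \hline
$Y$&$2\times n$&$Y_{1A}=p_{pq}P^q$ or $b_{pq}B^q_c$, \ $Y_{2A}=r_{pq}R^q$ or $t_{pq}T^q_c$\\ \hline
\end{tabular}
\ee
Absorb $g$ into $J$ and put $\mu=g_Jm^2/g$. This invertible linear change of variables gives
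\be
W=J(\det M-\mu)+\tr(XMY).
\ee
So $W$ is invariant under $GL_n\times SL_2\times SL_2'$. The first $SL_2$ is weak isospin. The second acts on the first index of $Y$, and we call it right isospin. The centre of $GL_n$ measures the charge
\be
q=3\mathsf B+\mathsf L ,
\ee
which is $+1$ for $X$ and $-1$ for $Y$.

For a $2\times2$ matrix we write $\widetilde Z=\tr Z-Z$. This operation reverses products, and $M\tM=\tM M=\det M$.

\subsection{Form of $d_3$ in Matrix Notation}

A simple generator of spin $k/2$ is a polynomial in the scalars $A^i$ and $k$ spinors $\overline\psi_{i\dot\alpha}$, symmetric in its dotted indices. Contract these indices with a constant commuting spinor. Each $\overline\psi_{i\dot\alpha}$ becomes one anticommuting variable $A^*_i$. The constraint, equation (53) of \cite{II}, becomes $d\omega=0$ with $d=\sum_i(\pa W/\pa A^i)\,\pa/\pa A_i^*$.

Arrange the starred variables in transposed matrices. For $\mu=0$, the odd derivation $d$ is
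\be\label{d}
dX^*=MY,\qquad dY^*=XM,\qquad dM^*=J\tM+YX,\qquad dJ^*=\det M .
\ee
After gauge symmetry breaking, and in terms of the unshifted fields, it is replaced by
\be
d_\mu=d-\mu\Delta,\qquad \Delta=\pa/\pa J^* .
\ee
Note that $\Delta^2=\{d,\Delta\}=0$.

Let $\cK$ be the algebra of polynomials in all these variables. A \emph{solution} is an element of $\ker d$, and it is \emph{trivial} if it lies in $d\cK$. The cohomology is $\cH=\ker d/d\cK$, and $\cH_q$ is its part of charge $q$. A trivial solution vanishes whenever the scalars lie at a critical point of $W$.

\subsection{An example of a nucleon dotspinor of a new kind}\label{example}

For three distinct rows $A,B,C$, consider
\be\label{nu}
\nu_{ABC,j}=\det\begin{pmatrix}X_{A1}&X_{A2}&Y^*_{Aj}\\X_{B1}&X_{B2}&Y^*_{Bj}\\X_{C1}&X_{C2}&Y^*_{Cj}\end{pmatrix}.
\ee
The operator $d$ turns the third column into a combination of the first two, so $d\nu=0$. For the three colours of one family, with diagonal Yukawa matrices, we get multiples of
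\be
\varepsilon_{c_1c_2c_3}\varepsilon_{ij}Q^{c_1i}Q^{c_2j}\,\overline\psi^{\,c_3}_{B\dot\alpha},
\qquad
\varepsilon_{c_1c_2c_3}\varepsilon_{ij}Q^{c_1i}Q^{c_2j}\,\overline\psi^{\,c_3}_{T\dot\alpha}.
\ee
These are colour and weak singlets with the charges of the neutron and the proton.

No trivial solution contains a monomial $XXY^*$, by (\ref{d}). A linear symmetry of $W$ gives a solution $f^i_jA^jA_i^*$, and no such solution contains a monomial $XY^*$. Indeed, its part $f^{Ai,Bj}X_{Ai}Y^*_{Bj}$ of charge two would be a solution by itself. Then $f^{Ai,Bj}X_{Ai}X_{Bl}=0$ for all $j,l$, and the monomials with $i\ne l$ give $f=0$.

So $\nu$ lies outside the algebra generated by the scalars, the linear symmetries and the trivial solutions. That algebra contains the thirteen basic dotspinors of \cite{V} and all their products.

\section{The Cybersusy Algebra for Every Baryon and Lepton}\label{pair}

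\subsection{Discussion}

Call two nonzero solutions $(\omega,\phi)$ a \emph{doublet} if $\Delta\omega=\phi$. In the broken theory they satisfy
\be
d_\mu\omega=-\mu\phi,\qquad d_\mu\phi=0 ,
\ee
which is the cybersusy algebra. We call $\omega$ the upper member and $\phi$ the lower member.

\medskip\noindent\textbf{Result 1.} \emph{In every sector with $(\mathsf B,\mathsf L)\ne(0,0)$, the space of solutions has a basis made of doublets, and so does the cohomology $\cH$. This fails if any of $p,r,t,b$ is singular.}

\subsection{Calculation of the partner of a solution}

For an $n\times n$ matrix $e$, let $\rho$ be the corresponding generator of $GL_n$:
\be
\rho X=eX,\qquad\rho Y^*=eY^*,\qquad\rho Y=-Ye,\qquad\rho X^*=-X^*e .
\ee
It commutes with $d$ and $\Delta$. Baryon and lepton number are of this form, with $e$ diagonal. Introduce the $2\times2$ matrices $\Xi_1=X^*eX$, $\Xi_2=YeY^*$ and $Z=X^*eY^*$. Define an odd derivation $\kappa$ by
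\be
\kappa X=eY^*\tM,\qquad\kappa Y=-\tM X^*e,\qquad\kappa J=\tr\Xi_1-\tr\Xi_2,\qquad\kappa M^*=\widetilde Z ,
\ee
with $\kappa=0$ on the other variables. We claim that
\be\label{dk}
\{d,\kappa\}=(\det M)\,\rho .
\ee
Both sides are derivations, so we need only check the variables.
\begin{enumerate}
\item On $X,Y,X^*,Y^*$ the claim follows from $M\tM=\tM M=\det M$. For example, $d\kappa X=eXM\tM$ and $\kappa dY^*=eY^*\tM M$.
\item On $M$ and $J^*$ both sides vanish. On $J$ we have $d\kappa J=\tr(MYeX)-\tr(YeXM)=0$.
\item On $M^*$ we use $dZ=M\Xi_2-\Xi_1M$. The two terms are
\begin{align*}
d\kappa M^*&=\widetilde\Xi_2\tM-\tM\widetilde\Xi_1=-(\kappa J)\tM+\tM\Xi_1-\Xi_2\tM ,\\
\kappa dM^*&=(\kappa J)\tM-\tM\Xi_1+\Xi_2\tM ,
\end{align*}
and they cancel.
\end{enumerate}
Now put $h=J^*\rho-\kappa$. Since $\kappa$ does not involve $J^*$, equation (\ref{dk}) gives
\be\label{hom}
\{d,h\}=0,\qquad\{\Delta,h\}=\rho,\qquad\{d_\mu,h\}=-\mu\rho .
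\ee

In a sector with $(\mathsf B,\mathsf L)\neq(0,0)$, take $\rho$ to be a multiple of $\mathsf B$ or $\mathsf L$ which equals $1$ there. Both $h$ and $\Delta$ preserve the sector, its solutions and its trivial solutions. Every solution can be written as
\be\label{dec}
\omega=\Delta(h\omega)+h(\Delta\omega),
\ee
and $\Delta h\phi=\phi$ whenever $\Delta\phi=0$. So if $\phi$ runs over a basis of the solutions killed by $\Delta$, the doublets $(h\phi,\phi)$ form a basis of all solutions. The same argument applies to $\cH$.

Conversely, suppose that $p$, say, has a null vector. Set $P$ equal to that vector, set $\det M=\mu\ne0$, and set the other fields to zero. This is a critical point of $W$. Let $\phi$ be a component of $P$ that is nonzero there. Then $d\phi=\Delta\phi=0$. A basis of doublets would give a solution $\omega$ with $\Delta\omega=\phi$. But then $\mu\phi=-d_\mu\omega$ would vanish at the critical point. The other three matrices are treated in the same way, and Result 1 is proved.

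\subsection{Variations that can be removed}

Three further facts follow in these sectors.
\begin{enumerate}
\item A solution $\omega$ extends to a solution $\omega+\mu\omega_1+\cdots$ of the broken constraint if and only if $\Delta\omega$ is trivial. Necessity is the equation $d\omega_1=\Delta\omega$. Conversely, if $\Delta\omega=d\phi$, then (\ref{dec}) gives $\omega=\Delta h\omega-dh\phi$, and $\Delta h\omega-d_\mu h\phi$ is an extension. So the doublets of $\cH$ are exactly the variations that cannot be removed.
\item By (\ref{hom}), $d_\mu$ has no cohomology when $\mu\ne0$.
\item We may adjoin all spacetime derivatives of the variables, and let $d,\Delta,h$ commute with differentiation. Then (\ref{hom}) still holds. So these more general solutions also fall into doublets.
\end{enumerate}
The known solutions fit in as follows. The components of $hY$ and $hX$ are the linear quark and lepton invariances of \cite{jumps}. The operators $\omega_P,\omega_R$ of \cite{III} come from $hY$. The operators $\omega_E,\omega_N$ come from $d(J^*Y^*)$ and are trivial, which accounts for the redefinition in \cite{talk}. The nucleon (\ref{nu}) is a lower member, and its partner $h\nu$ has spin one.

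\section{Full Form of the Cohomology for Baryons and Leptons}\label{full}

\subsection{Counting variables}

Give the variables the following weights:
\be
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$X,Y$&$M$&$J$&$X^*,Y^*$&$M^*$&$J^*$\\ \hline
$\tau$&$\s$&$\tau^2/\s$&$u\tau$&$u\tau^2/\s$&$u\s$\\ \hline
\end{tabular}
\ee
Then $d$ has weight $\s/u$. An operator of weight $u^k\tau^l\s^s$ has spin $k/2$ and dimension $l+s+k/2$. We abbreviate $\e=u\tau^2$.

The character $\ch$ records these weights, together with the eigenvalues $z_A$, $v^{\pm1}$, $v'^{\pm1}$ of $GL_n\times SL_2\times SL_2'$. So it determines the multiplicity of every set of gauge and flavour quantum numbers. Put $\chi_i=v^i+v^{i-2}+\dots+v^{-i}$, with $\chi_{-1}=0$. A prime on $\chi$, or on $\Omega$ below, means $v\to v'$.

\subsection{The character}

Transposition exchanges $X$ with $Y$. It takes $q,z_A,v,v'$ to $-q,z_A^{-1},v',v$. So we may assume $q>0$. Let $[\cdots]_q$ denote the part of total degree $q$ in the $z_A$. Expanding in powers of $\tau$, and then of $\s$, define
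\begin{align}
w_q&=\left[\prod_{A=1}^n\frac{(1+u\tau z_A^{-1})(1+u\tau\s z_A)}{(1-\tau z_A)(1-\tau\s^{-1}z_A^{-1})}\right]_q,
\qquad
\Phi_q=\frac{(1-\tau^2/\s)\,w_q}{(1+\e)(1+u\s)},\label{w}\\
\cE_q&=\left[\prod_{i,j=\pm1}\frac{1-\tau^2v^iv'^j}{1-\s v^iv'^j}\ \prod_{A=1}^n\prod_{i=\pm1}
\frac{(1-\s\tau z_A^{-1}v^i)(1-\s\tau z_Av'^i)}{(1-\tau z_Av^i)(1-\tau z_A^{-1}v'^i)}\right]_q .
\end{align}
We shall see that $\Phi_q$ is a polynomial in $u$. Write $\Phi_{q,k}$ for its term of degree $k$, including the factor $u^k$, and put
\be
\Psi_q=\sum_{k\le n-2}\Phi_{q,k}+\frac1{u^2\tau^2\s}\sum_{k\ge n+1}\Phi_{q,k}.
\ee
Define also
\be
\Omega_\alpha=\begin{cases}
(1+\e)(\chi_\alpha+\e\chi_{\alpha+2})&\alpha\ge-1,\\
\e^2+\s/u&\alpha=-2,\\
(\s/u)(1+\e)(\chi_{-\alpha-2}+\e\chi_{-\alpha-4})&\alpha\le-3,
\end{cases}
\ee
\be
r_1=\e\s^{-1}\chi_1'+\e^3\s^{-2}\chi_1,\qquad r_2=\e^2\s^{-2},\qquad r_q=0\quad(q\ge3),
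\ee
and finally
\be\label{F}
F_q=\Phi_q\sum_{\beta\in\mathbb Z}\s^\beta\,\Omega_{\beta+q}\,\Omega'_\beta-(1+\s/u)(1+\e)\,r_q\Psi_q .
\ee
Let $F_q^+$ be the part of $F_q$ with strictly positive powers of $\s$.

\medskip\noindent\textbf{Result 2.} \emph{For $q>0$, the cohomology $\cH_q$ is a free module over $\C[J]$, and}
\be\label{main}
\ch\cH_q=\frac{1+u\s}{1-\tau^2/\s}\;A_q,\qquad
A_q=F_q^++\bigl(\cE_q-F_q^+\bigr)\big|_{\s=-u}.
\ee
\emph{The series $A_q$ counts the lower members of the doublets, modulo $J$ times lower members.}

\medskip
This also counts all solutions, trivial or not. Since $d$ maps $\cK/\ker d$ isomorphically onto $d\cK$, the solutions of charge $q$ have character $(\s\ch\cK_q+u\ch\cH_q)/(\s+u)$.

\section{Calculation of the Cohomology}\label{calc}

The plan is to solve the problem first where $M$ has rank one, since half of the matter fields are massive there and drop out. That gives $\cH_q$ in $\s$-degrees two and higher. Result 1 and an Euler characteristic then give the rest.

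We use three standard facts.
\begin{enumerate}
\item[(a)] If $l$ homogeneous polynomials have a zero set of codimension $c$, their Koszul homology vanishes above degree $l-c$ \cite[Chs.~17, 18]{Eis}.
\item[(b)] If a finitely generated module over a polynomial ring has a free resolution of length $l$, its associated primes have height at most $l$ \cite[Ch.~19]{Eis}.
\item[(c)] Multiplication by a symplectic form, from $\Lambda^k\C^{2n}$ to $\Lambda^{k+2}\C^{2n}$, is injective for $k\le n-1$ and surjective for $k\ge n-1$ \cite[Sec.~1.2]{Huy}.
\end{enumerate}

\subsection{Frames for the Higgs fields}

Since $\det M$ is not a zero divisor, setting $J^*=\det M=0$ does not change $\cH$. This replaces $\cK$ by $\mathcal R\otimes\mathcal P$. Here $\mathcal R=\C[M]/(\det M)$, and $\mathcal P$ is generated by $J,X,Y,X^*,Y^*,M^*$.

Let $U$ be a matrix of determinant one with rows $a,a'$. Let $V$ be a matrix of determinant one with columns $b,b'$. Let $\cO$ and $\cO'$ be the polynomial functions of $U$ and of $V$. We embed $\mathcal R$ in $\cO\otimes\cO'$ by
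\be
M=U^{-1}\begin{pmatrix}0&0\\0&1\end{pmatrix}V^{-1},\qquad\text{so that}\qquad\tM_{ij}=b_ia_j .
\ee
Introduce odd ghosts $c,c'$ and the operators $N=a\cdot\pa/\pa a'$ and $N'=b\cdot\pa/\pa b'$. Give $a,a',c$ the degrees $\alpha=1,-1,-2$, and give $b,b',c'$ the degrees $\beta=1,-1,-2$. Their weights are
\be
a,a':1,\qquad c:\s/u,\qquad b:\s,\qquad b':1/\s,\qquad c':1/(u\s).
\ee

By the Peter--Weyl theorem, $\cO=\bigoplus_iS^i\C^2\otimes S^i\C^2$, and $N$ is the raising operator on one factor. Hence $N:\cO_\alpha\to\cO_{\alpha+2}$ has these properties:
\be\label{PW}
\begin{tabular}{|c|l|}
\hline
$\alpha\ge-1$&surjective; the kernel is the polynomials of degree $\alpha$ in $a$\\ \hline
$\alpha\le-1$&injective; the cokernel is the polynomials of degree $-\alpha-2$ in $a'$\\ \hline
\end{tabular}
\ee

Let $\cG$ be the part of $\cO\otimes\cO'\otimes\Lambda[c,c']$ with $\alpha=\beta$. By (\ref{PW}), its cohomology under $cN+c'N'$ has two pieces. One is $\mathcal R$. The other consists of $cc'$ times polynomials in $a',b'$, and has $\s$-degree at most zero.

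Let $\cT$ be the cohomology of $\cG\otimes\mathcal P$ under
\be
D=d+cN+c'N' .
\ee
Every generator of $\mathcal P$ has $\s$-degree at most zero. Filtering by the number of starred variables, we see that $(\cG/\mathcal R)\otimes\mathcal P$ has cohomology only in $\s$-degrees at most zero. Since $D$ raises the $\s$-degree by one, the long exact sequence shows that
\be\label{compare}
\text{the $\C[J]$-linear map }\cH\to\cT\text{ is an isomorphism in $\s$-degrees }\ge2 .
\ee

\subsection{Removal of the massive fields}

Change variables to
\be
\begin{gathered}
XU^{-1}=(x,x'),\qquad Y^*V=(y^*,y'^*),\qquad
V^{-1}M^*U^{-1}=\begin{pmatrix}\zeta&\lambda'\\\lambda&\eta\end{pmatrix},\\
V^{-1}Y=\begin{pmatrix}y\\y'\end{pmatrix},\qquad UX^*=\begin{pmatrix}x^*\\x'^*\end{pmatrix}.
\end{gathered}
\ee
The operators $N$ and $N'$ annihilate the old variables. Together with (\ref{d}), this gives
\be
\begin{aligned}
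Dx&=-cx',&Dy&=-c'y',\\
Dx'^*&=y'+cx^*,&Dy'^*&=x'+c'y^*,\\
D\lambda&=y'\cdot x-c\eta,&D\lambda'&=y\cdot x'-c'\eta,\\
D\eta&=y'\cdot x',&D\zeta&=J+x\cdot y-c\lambda'-c'\lambda ,
\end{aligned}
\ee
while $x',y',x^*,y^*$ and $J$ are closed.

We may use $Dx'^*,Dy'^*,D\zeta$ as generators in place of $y',x',J$. Dividing by the ideal generated by $x'^*,y'^*,\zeta$ and their variations does not change the cohomology. To see this, filter by powers of the ideal. The filtration is finite at each order in $\tau$. On its $j$th quotient, the derivation that sends each of the three variations back to its variable anticommutes with $D$ to give $j$.

So we may put
\be\label{J}
x'=-c'y^*,\qquad y'=-cx^*,\qquad J=-x\cdot y+c\lambda'+c'\lambda .
\ee
Let $\cW$ be the algebra generated by the $n$-vectors $x,y,x^*,y^*$, and let $\cU=\cW\oplus\eta\cW$. Define
\be
\pi=x^*\cdot y^*,\qquad\theta=\eta+x\cdot x^*,\qquad\theta'=\eta+y\cdot y^*,\qquad\xi=\theta-\theta' .
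\ee
What remains is the algebra $\cO\otimes\cO'\otimes\Lambda[c,c',\lambda,\lambda']\otimes\cU$, with
\be\label{D}
D=c\widehat N+c'\widehat N'+cc'\pa,\qquad
\widehat N=N-\theta\frac{\pa}{\pa\lambda},\qquad\widehat N'=N'-\theta'\frac{\pa}{\pa\lambda'} .
\ee
Here $\pa$, standing alone, is the odd derivation with $\pa x=y^*$, $\pa y=-x^*$ and $\pa\eta=-\pi$, which kills the other variables. It satisfies
\be
\pa\theta=\pa\theta'=-2\pi,\qquad\pa\xi=0,\qquad\pa(x\cdot y)=-\xi .
\ee

The weights of $x,y,x^*,y^*$ are $\tau,\ \tau/\s,\ u\tau,\ u\tau\s$, so that $\ch\cW_q=w_q$. The weights of $\eta,\lambda,\lambda'$ are $\e,\ \e,\ \e/\s^2$. From now on we give $\lambda$ the degree $\alpha=-2$, give $\lambda'$ the degree $\beta=-2$, and give $\cU$ the degrees zero. The condition that defined $\cG$ then reads
\be
\alpha-\beta=q .
\ee

\subsection{The terms with one ghost}

Let $E=E^0\oplus E^1\oplus E^2$ be the cohomology of $c\widehat N+c'\widehat N'$ at charge $q$, graded by the number of ghosts. This operator preserves $\alpha$ and $\beta$. Its complex is the tensor product over $\cU$ of an unprimed and a primed complex.

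In degree $\alpha$, the unprimed complex is
\be
\widehat N:(\cO_\alpha\oplus\lambda\cO_{\alpha+2})\otimes\cU\longrightarrow(\cO_{\alpha+2}\oplus\lambda\cO_{\alpha+4})\otimes\cU .
\ee
This map is triangular with diagonal blocks $N$, so (\ref{PW}) gives three cases.
\begin{enumerate}
\item For $\alpha\ge-1$ it is a split surjection. The kernel is free over $\cU$, with a basis of character $\chi_\alpha+\e\chi_{\alpha+2}$.
\item For $\alpha\le-3$ it is a split injection. The cokernel is free over $\cU$, with a basis of character $\chi_{-\alpha-2}+\e\chi_{-\alpha-4}$. It comes multiplied by $c$.
\item For $\alpha=-2$ only the constants in $\cO$ contribute, through the map $\lambda f\mapsto-\theta f$ with $f\in\cU$. The cohomology is $\lambda\theta\cW\oplus c\,(\cU/\theta\cU)$, and $\cU/\theta\cU\cong\cW$.
\end{enumerate}
In each case the character of $\cU$ is multiplied by $\Omega_\alpha/(1+\e)$. On the primed side the factor is $\s^\beta\Omega'_\beta/(1+\e)$.

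Since $q\neq0$, at least one of $\alpha,\beta$ differs from $-2$. The complex on that side is split with free cohomology, so the two answers multiply. As a module over $\C[x\cdot y]$, the space $E$ is therefore a direct sum of copies of $\cW_q$, and
\be\label{E}
\ch E=\frac{w_q}{1+\e}\sum_\beta\s^\beta\,\Omega_{\beta+q}\,\Omega'_\beta .
\ee

\subsection{The term with two ghosts}

The last term of (\ref{D}) induces a map $\delta:E^0\to E^2$. Filtering by ghost number shows that $\cT_q$ has three successive quotients, namely $\ker\delta$, $E^1$ and $\operatorname{coker}\delta$. By (\ref{J}), $J$ acts on each of them as $-x\cdot y$.

The map $\delta$ lowers both $\alpha$ and $\beta$ by two. Now $E^0$ has $\alpha,\beta\ge-2$, and $E^2$ has $\alpha,\beta\le-2$. Since $\alpha-\beta=q>0$, the only sources on which $\delta$ can be nonzero have
\be
(\alpha,\beta)=(0,-1),\quad(0,-2),\quad(-1,-2).
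\ee
When $\alpha=0$ the target is a weak singlet, so $\delta$ kills the weak triplet part of the source.

For $\alpha=-1$, the kernel of $\widehat N$ has as basis the doublet $\ell=a\lambda+a'\theta$. Since $\widehat N(a'\lambda)=a\lambda-a'\theta$, we have $\ell\equiv2a'\theta$ modulo the image of $\widehat N$. So for $f\in\cU$,
\be\label{ell}
\pa(\ell f)=-2a'\pi f-\ell\,\pa f\equiv-2a'(\pi f+\theta\,\pa f).
\ee
The same holds for $\ell'=b\lambda'+b'\theta'$. Define an operator on $\cW_q$ by
\be
\Pi_q=\pi-\tfrac1q\,\xi\,\pa .
\ee
It commutes with $x\cdot y$, and $\Pi_q(\xi f)=\xi\pi f$.

Now take $f,f_1\in\cW_q$ and omit the factor $cc'$. In the first two cases the target is taken modulo $\theta$, so that $\theta'\equiv-\xi$. We find
\begin{align}
\delta\bigl(\ell'(f+\theta f_1)\bigr)&=-2b'(\pi f-\xi\pa f+2\xi\pi f_1)=-2b'\,\Pi_1(f+2\xi f_1),\\
\delta(\lambda'\theta'f)&=\lambda'(2\pi f-\xi\pa f)=2\lambda'\,\Pi_2f .
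\end{align}
In the third case we use (\ref{ell}), with $\pa(\lambda'\theta'f)=\lambda'(2\pi f+\theta'\pa f)$ and $\theta'=\theta-\xi$:
\be
\delta(\ell\lambda'\theta'f)=-2a'\lambda'(\theta'\pi f-2\theta\pi f-\theta\theta'\pa f)=2a'\lambda'(\theta+\xi)\,\Pi_1f .
\ee

Note that $\cU=\cW\oplus(\theta+\xi)\cW$. So in each case the image is $\Pi_q\cW_q$, inside direct summands $\cW_q$ of $E^2$. The characters of $\ell'$ and $\ell\lambda'\theta'$ add up to $r_1$, and that of $\lambda'\theta'$ is $r_2$. Therefore
\be\label{T}
\ch\cT_q=\ch E-(1+\s/u)\,r_q\,\ch(\cW_q/\ker\Pi_q),
\ee
and $\operatorname{coker}\delta$ is a direct sum of copies of $\cW_q$ and of $\operatorname{coker}\Pi_q$.

\subsection{The kernel and cokernel of $\Pi_q$}

Let $\gamma=\sum_A(\pa_{x_A}\pa_{x_A^*}+\pa_{y_A}\pa_{y^*_A})$. On $\cW_q$, direct computation gives
\be
\gamma^2=0,\qquad\{\gamma,\xi\}=q,\qquad[\gamma,\pi]=\pa,\qquad\{\gamma,\pa\}=0 .
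\ee
Hence $\cW_q=\xi\cW_q\oplus\ker\gamma$, and multiplication by $\xi$ identifies $\cV=\cW_q/\xi\cW_q$ with $\xi\cW_q$. If $\gamma f=0$, then $\gamma\Pi_qf=\pa f-\pa f=0$. So $\Pi_q$ preserves both summands, and on each it acts as $\pi$ does on $\cV$. It follows that
\be\label{two}
\ch(\cW_q/\ker\Pi_q)=(1+\e)\ch(\cV/\ker\pi),
\ee
and that there is an exact sequence of $\C[x\cdot y]$-modules
\be\label{seq}
0\to\cV/\pi\cV\to\operatorname{coker}\Pi_q\to\cV/\pi\cV\to0 .
\ee

\paragraph{The kernel.}
Let a superscript $(k)$ denote the part with $k$ odd variables. The space $\cV^{(k)}$ is a quotient of $\cW^{(k)}_q$ and a subspace of $\cW_q^{(k+1)}$. By fact (c), the map $\pi:\cV^{(k)}\to\cV^{(k+2)}$ is injective for $k\le n-2$ and surjective for $k\ge n-1$. Since $\pi$ has weight $u^2\tau^2\s$,
\be\label{rank}
\ch(\cV/\ker\pi)=\sum_{k\le n-2}\ch\cV^{(k)}+\frac1{u^2\tau^2\s}\sum_{k\ge n+1}\ch\cV^{(k)} .
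\ee
Also $(1-\tau^2/\s)\ch\cV=(1+u\s)\Phi_q$.

The product in (\ref{w}) equals $1$ at $u=-1/\s$, so $w_q$ vanishes there. The substitution $u\to1/(u\tau^2\s)$ multiplies $w_q$ by $(u^2\tau^2\s)^{-n}$, so $w_q$ vanishes at $\e=-1$ too. Thus $\Phi_q$ is a polynomial in $u$, and the same substitution multiplies it by $(u^2\tau^2\s)^{1-n}$. In particular $\Phi_{q,n}=u^2\tau^2\s\,\Phi_{q,n-2}$. Therefore (\ref{rank}), multiplied by $1-\tau^2/\s$, equals
\be
(1+u\s)\Psi_q-u\s\,\Phi_{q,n-2}+\frac{u\s\,\Phi_{q,n}}{u^2\tau^2\s}=(1+u\s)\Psi_q .
\ee
With (\ref{E}), (\ref{T}) and (\ref{two}), this yields
\be\label{TF}
(1-\tau^2/\s)\ch\cT_q=(1+u\s)F_q .
\ee

\paragraph{The cokernel.}
We show that $\cW/(\xi,\pi)$, with all charges included, is torsion free over $\C[x,y]$. By fact (c), its part with $k$ odd variables vanishes for $k>n$. For $k\le n$ that part has the free resolution
\be
0\to(\cW/\pi\cW)^{(0)}\xrightarrow{\ \xi\ }(\cW/\pi\cW)^{(1)}\xrightarrow{\ \xi\ }\cdots\xrightarrow{\ \xi\ }(\cW/\pi\cW)^{(k)} .
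\ee
To check exactness, suppose $\xi f=\pi f_1$ with $f\in\cW^{(j)}$ and $j\le n-1$. Then $\pi\xi f_1=0$, so $\xi f_1=0$ by fact (c). Multiplication by $\xi$ on $\cW$ is the Koszul complex of the $2n$ coordinates, and is exact below degree $2n$. So $f_1=\xi f_2$, and then $f-\pi f_2\in\xi\cW$, as required.

By fact (b), the associated primes have height at most $n$. The group $Sp_{2n}$ acts on $(x^*,y^*)$ preserving $\pi$, and dually on $(x,-y)$, so that it preserves $\xi$. It is connected, so it fixes each associated prime. It is transitive on nonzero vectors, so the only primes it fixes are zero and a maximal ideal of height $2n$. Hence there is no torsion.

By (\ref{seq}), $x\cdot y$ is injective on $\operatorname{coker}\Pi_q$. It is therefore injective on all three quotients of $\cT_q$. So we have shown that
\be\label{inj}
J\text{ is injective on }\cT_q .
\ee

\subsection{Return to the original fields}\label{return}

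First consider $\cK/J\cK$, in which $dM^*=YX$. The parts of the set $YX=0$ where $X$ has rank $2,1,0$ have dimensions $4n-4,\ 3n-1,\ 2n$. For $n\ge3$ the set therefore has codimension four. By fact (a), we may put $M^*=YX=0$ without changing the cohomology. No remaining variable has negative $\s$-degree. So $\cK/J\cK$ has no cohomology in negative $\s$-degree.

Next we show that $J$ is injective on $\cH_q$. Let $\omega$ be a solution of $\s$-degree $s$, with $J\omega=d\phi$.
\begin{enumerate}
\item If $s\ge2$, then $\omega$ is trivial by (\ref{compare}) and (\ref{inj}).
\item If $s\le1$, then $\phi$ is closed modulo $J$ and has $\s$-degree $s-2<0$. So $\phi=d\phi_1+J\phi_2$, and $\omega=d\phi_2$.
\end{enumerate}
Since $\cH_q$ is graded by nonnegative powers of $\tau$, it is free over $\C[J]$. Moreover $\cH_q/J\cH_q$ is the cohomology of $\cK/J\cK$ at charge $q$.

Let $\mathcal L\subset\cH_q$ be the kernel of $\Delta$, which is a $\C[J]$-submodule. Define $A_q=\ch(\mathcal L/J\mathcal L)$. Result 1 gives $\ch\cH_q=(1+u\s)\ch\mathcal L$, and so
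\be\label{HA}
\ch(\cH_q/J\cH_q)=(1-\tau^2/\s)\ch\cH_q=(1+u\s)A_q .
\ee
The coefficients of $A_q$ are nonnegative, so $A_q$ has no negative powers of $\s$.

By (\ref{compare}), (\ref{TF}) and (\ref{HA}), the series $(1+u\s)(A_q-F_q)$ has no terms of $\s$-degree two or more. If $f_s$ is the coefficient of $\s^s$ in $A_q-F_q$, this says that $f_s=(-u)^{s-1}f_1$ for $s\geq1$. Both $A_q$ and $F_q$ have bounded degree in $u$. Hence $f_1=0$, and
\be
A_q=F_q^++A_q^0 ,
\ee
where $A_q^0$ does not depend on $\s$.

Finally set $u=-\s$, so that $d$ has weight $-1$. The character of $\cK/J\cK$ then equals that of its cohomology. At charge $q$ the first is $(1-\s^2)\cE_q$, and the second is $(1-\s^2)A_q$. This determines $A^0_q$ as in (\ref{main}), and completes the proof of Result 2.

\section{The Lowest Leptons and Baryons, and the Highest Spin}\label{low}

The terms of order $\tau^{|q|}$ contain the least possible number of matter fields, with any number of Higgs doublets. Let $s_\lambda(z)$ be the Schur functions, and put $G_q=\sum_{\beta\ge0}\s^\beta\chi_{\beta+q}\chi'_\beta$. At this order $\e$ can be dropped, and
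\be
\Phi_q=\tau^q\sum_{l=0}^{q-1}(u\s)^l\,s_{(q-l,1^l)} .
\ee

\subsection{The leptons}

For $q=1$, equation (\ref{main}) gives
\be
A_1=\tau\,s_{(1)}G_1+O(\tau^3).
\ee
The series $G_1$ contains no weak singlet. Only terms of order $\tau$ can become linear in the fields after the Higgs shift. So for a weak singlet with $\mathsf B=0$ and $\mathsf L=1$, the variation of those terms can always be removed. The difficulty found in \cite{talk} for one left electron operator therefore holds for every such operator. For $q=-1$, the weak singlet lower members at this order are exactly $P$ and $R$.

A left electron doublet does occur at order $\tau^3$. Take $\phi=(X_{11}X_{22}-X_{12}X_{21})Y_{23}$, where $A=1,2,3$ are the lepton families. This has the form $L\cdot L\,R$, with $\mathsf L=1$ and hypercharge $-2$. It is nontrivial, because it is nonzero at the critical point where $X_{11}=X_{22}=Y_{23}=1$ and all else vanishes. So the variation of $h\phi$ cannot be removed.

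\subsection{The baryons}

For $q=3$ we use the Cauchy identity and
\be
G_3\prod_{i,j=\pm1}(1-\s v^iv'^j)=\chi_3-\s\chi_2\chi_1'+\s^2\chi_1 .
\ee
The coefficient of $\tau^3$ in $\cE_3$ is then
\be
s_{(3)}G_3+s_{(2,1)}(\chi_1-\s^2G_3)+s_{(1,1,1)}(\s^4G_3-\s\chi_1'-\s^2\chi_1).
\ee
Only $\beta\ge0$ and $\beta=-2$ contribute to $F_3^+$ at this order, and (\ref{main}) gives
\be
A_3=\tau^3\Bigl\{s_{(3)}G_3+s_{(2,1)}(\chi_1+u\s G_3)+s_{(1,1,1)}(u\chi_1'+u\s\chi_1+u^2\s^2G_3)\Bigr\}+O(\tau^5).
\ee
The colour singlets made of three quarks in these three Schur functions have family multiplicities $1$, $8$ and $10$. Selecting the weak singlets in $A_3$ and $A_{-3}$, we get the complete list of nontrivial colour and weak singlet baryon doublets at order $\tau^3$:
\be
\begin{tabular}{|c|c|c|c|c|}
\hline
$\mathsf B$&Right isospin&Multiplicity&Spins (upper, lower)&Dimensions\\ \hline
$-1$&$3/2$&$1$&$1/2,\ 0$&$9/2,\ 3$\\
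$-1$&$3/2$&$8$&$1,\ 1/2$&$6,\ 9/2$\\
$-1$&$3/2$&$10$&$3/2,\ 1$&$15/2,\ 6$\\ \hline
$-1$&$1/2$&$8$&$1/2,\ 0$&$9/2,\ 3$\\
$-1$&$1/2$&$10$&$1,\ 1/2$&$6,\ 9/2$\\ \hline
$+1$&$1/2$&$10$&$1,\ 1/2$&$5,\ 7/2$\\ \hline
\end{tabular}
\ee
The first baryon tower of \cite{III} is the conjugate of one isospin component of the first three rows. Its second tower is made from $dY^*$ and $d(J^*Y^*)$, so it is trivial. The last row is the nucleon of subsection \ref{example}, which is the only entry with $\mathsf B=+1$.

\subsection{The highest spin}

\noindent\textbf{Result 3.} \emph{Every simple generator that solves the constraint and has spin above $(4n-3)/2=45/2$ is trivial. Spin $45/2$ is attained by nontrivial colour and weak singlets, both leptonic and baryonic.}

\medskip
The critical points of the massless $W$ with $M=0$ form a set of dimension $4n-3$, by subsection \ref{return}. At any other critical point $M$ has rank one, $X$ and $Y$ each lie in an $n$-dimensional space, and $J$ is determined. These points form a set of dimension $2n+3\le4n-3$. Fact (a) now gives the bound.

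For a function $f$ of the scalars, put $\iota_f=\sum_i(\pa f/\pa A^i)\,\pa/\pa A^*_i$. These operators anticommute. With $S=YX+\frac12J\tM$ we have $W=\tr(MS)$, so $d=\sum(M_{ij}\iota_{S_{ji}}+S_{ji}\iota_{M_{ij}})$. Let $\Theta$ be the product of all $4n+5$ starred variables. Then
\be
\omega_{\rm top}=\prod_{i,j}\iota_{M_{ij}}\prod_{i,j}\iota_{S_{ij}}\;\Theta
\ee
is a solution with $4n-3$ spinors, and it is invariant under $GL_n\times SL_2\times SL_2'$.

Consider the critical points with $M=J=X=0$ and $Y$ of rank two. The eight gradients of $M_{ij}$ and $S_{ij}$ are independent there, so $\omega_{\rm top}$ does not vanish. Hence $f(Y)\,\omega_{\rm top}$ is nontrivial for every nonzero polynomial $f$. We may take $f=P^p$, or $f=\varepsilon^{c_1c_2c_3}T^1_{c_1}T^2_{c_2}B^1_{c_3}$. This proves Result 3.

\section{Conclusion}

\subsection{Remarks on the scope of these results}

\begin{enumerate}
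\item The pairing uses three features of the SSM. The two Higgs doublets form a square matrix, the singlet couples to its determinant, and every quark and lepton becomes massive when that determinant is nonzero.
\item We have not computed the character for $3\mathsf B+\mathsf L=0$. That sector contains the mesons and Higgs operators, which \cite{III} also sets aside.
\item Our results concern the classical constraint of \cite{II}, without gauge multiplets. We have not classified the rest of the local BRS cohomology. Nor do we claim that the effective action proposed for cybersusy describes the physical spectrum.
\end{enumerate}

\subsection{Summary}

For simple generators, the hypothesis of \cite{III} holds in the following form. When the Yukawa matrices are invertible, every solution with baryon or lepton number is a sum of members of cybersusy doublets, and the operator $h$ constructs the partners. The doublets whose variations cannot be removed make up the cohomology. For $3\mathsf B+\mathsf L\ne0$, equation (\ref{main}) counts them at every spin, every dimension and every set of gauge and flavour quantum numbers.

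\tableofcontents
\end{document}
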